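# Optimal Detection of Chaotic Dynamics in Noisy Biological Time Series: Guarantees for Heart Maps

Claude

*Autonomous unpublished manuscript*

## Abstract

Cardiac recordings are short and noisy, and the networks used to label them as regular or chaotic come with no error bounds. We give a training-free algorithm for this task and prove such bounds under independent observational noise of any unknown distribution. A periodic orbit is labelled chaotic with probability at most a chosen $\delta$. For maps that cross each level at most $q$ times, chaos under noise of large scale $\sigma$ is detected from a record of length of order $\sigma^{2q+2}\log(1/\delta)$, for $\delta\le1/\sigma$. No classifier, however trained, can improve this order. For the Beeler–Reuter heart map, the accuracy on regular and on chaotic orbits tends to 100% as the record grows, at every pacing rate and every positive Gaussian noise strength. Under weak noise, 46 beats suffice at the 5% level. All results are theoretical.

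## 1 Introduction

A periodically paced cardiac cell produces a sequence of Action Potential Durations (APDs), which may be constant, periodic or chaotic. A standard model is the restitution map

$$x_{t+1}=F(x_t)=f(kB-x_t).\tag{1}$$

Here $B$ is the Basic Cycle Length (BCL), and $k$ is the least integer for which the Diastolic Interval (DI) $kB-x_t$ is at least $\mathrm{DI}_{\min}$. The Beeler–Reuter map [2] has $\mathrm{DI}_{\min}=43.54$ ms and

$$f=258+125e^{-0.068u}-350e^{-0.028u},\qquad u=\mathrm{DI}-43.54 .$$

In an experiment, neither the map nor the noise is known.

Mayora-Cebollero et al. [1], building on [6], classify such records with a recurrent network trained on the Logistic map and selected on the Beeler–Reuter map. On Beeler–Reuter records of length 1,000, with Gaussian noise up to 1 ms, it recognizes about 76% of the chaotic records and 99.3–99.7% of the regular ones. It agrees with expert labels on 69 of 76 frog heart records.

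Later classifiers use kernel distances [7], persistence diagrams [8] or reservoir computing [9], and their support is also empirical. Among classical tools, Permutation Entropy [3] measures complexity, and the 0–1 test has been justified for noise-free dynamics [4]. Surrogates for a periodic orbit with noise were proposed in [5]. We know of no earlier determination of the record length that this classification requires when the map and the noise law are both unknown.

In this paper we replace training and selection by one fixed algorithm, and we prove four results.

1. **False alarms.** Their probability is at most $\delta$, for every noise law and every period up to about two thirds of the record length (Theorem 1).
2. **Optimal length.** The order $\sigma^{2q+2}\log(1/\delta)$ is sufficient for our algorithm and necessary for every classifier (Theorems 2 and 4). The algorithm is given neither $\sigma$ nor $q$. This is the main result.
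3. **Universality.** Almost every orbit of positive entropy is eventually labelled chaotic. For maps such as Beeler–Reuter, so is almost every orbit with positive Lyapunov exponent (Theorem 3).
4. **Short records.** Under weak noise, a few dozen beats suffice for any increasing restitution curve (Proposition 1).

Several ingredients are borrowed. Betting on swapped observations comes from [10–12]. Removing unknown noise through low frequencies is an idea of [13]. The vanishing correlations of Chebyshev maps are studied in [14], and lower bounds by moment matching are standard for Gaussian mixtures [15, 16]. Lemma 3 is a form of Barron's code-length bound [17], and our count of short intervals follows Keller [18].

Section 2 describes the algorithm. Section 3 gives the data model, the guarantees and the comparison with other techniques. Section 4 discusses the limitations.

## 2 Betting Algorithm for Analyzing Chaotic Dynamics in Biological Time Series

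If $s$ is a period, nothing helps to predict which of two observations $s$ beats apart is the larger. Under deterministic chaos, the preceding beats do help. The algorithm measures this in four steps.

*Step 1: Pairing.* Observations are paired at each long lag.

*Step 2: Prediction.* Simple rules predict the order within each pair.

*Step 3: Evidence.* The rules bet on their predictions.

*Step 4: Decision.* Chaos is declared if the bets win at every lag.

### 2.1 Step 1: Pairing

Fix an error level $\delta\in(0,1)$ and a memory $m\ge1$. For one-dimensional maps, $m=1$ is enough. Write the record as $y_{1-m},\dots,y_{3N}$, so its length is $n=3N+m$. For each lag

$$s\in S=\{N+1,\dots,2N\},$$

form the disjoint pairs $(y_t,y_{t+s})$, $1\le t\le N$. Every period up to $2N$ has a multiple in $S$.

### 2.2 Step 2: Prediction

A rule gives each pair a score $h_t\in\{-1,0,1\}$. The *rank rules* are

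$$h_t=\mathbf 1\{d\text{ divides }t\}\,\big(\mathbf 1\{y_t\le a_0\}-\mathbf 1\{y_{t+s}\le a_0\}\big)\prod_{i=1}^m\mathbf 1\{y_{t-i}\le a_i\}.\tag{2}$$

Here $1\le d\le n$, and each $a_i$ runs through the $n$ order statistics of the record. There are $n^{m+2}$ rank rules.

When the BCL is known, put $G_c(y)=(c-y)\bmod B\in[0,B)$. The $n$ *restitution rules* are

$$h_t=\operatorname{sign}\big(G_c(y_{t-1})-G_c(y_{t+s-1})\big)\operatorname{sign}(y_t-y_{t+s}),\tag{3}$$

where $c$ runs through the order statistics. They predict that a longer DI is followed by a longer APD.

### 2.3 Step 3: Evidence

The capital of a rule is

$$W(h)=\frac12\int_{-1}^1\prod_{t=1}^N(1+\theta h_t)\,d\theta .$$

The evidence $E_s$ is half the mean capital of the rank rules plus half the mean capital of the restitution rules. The second term is omitted if there is no BCL.

### 2.4 Step 4: Decision

The output is *chaotic* if $\min_{s\in S}E_s\ge1/\delta$, and *regular* otherwise.

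### 2.5 Pseudocode of the Algorithm

```
Input: record y, level δ, memory m, optional BCL
for s = N+1, ..., 2N:
    E ← (mean of W over rules (2)) / 2
    if the BCL is given:
        E ← E + (mean of W over rules (3)) / 2
    if E < 1/δ: return regular
return chaotic
```

**Remark 1.** The integrand of $W$ is a polynomial, so for fixed $m$ the cost is polynomial in $n$. The data need no normalization.

## 3 Results of the Betting Algorithm

### 3.1 Data: Noise and Maps

As in the model tests of [1], we observe $y_t=x_t+\xi_t$. The $\xi_t$ are independent, identically distributed and independent of the orbit. For the analysis, we choose units in which $x_t\in[-1,1]$.

The noise has *scale* $\sigma$ if $\mathbb P(|\xi_t|>\sigma)\le1/3$. Every law has a finite scale, so no moments are assumed. Centred Gaussian noise with standard deviation $\sigma$ has scale $\sigma$.

Let $q\ge1$. A map $F:[-1,1]\to[-1,1]$ has *crossing number at most $q$* if $F-z$ changes sign at most $q$ times for every level $z$. Precisely, for each $z$ there must be a polynomial

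$$Q(x)=\pm\prod_{i=1}^{q'}(x-r_i),\quad q'\le q,\ |r_i|\le1,\qquad\text{with } Q(x)(F(x)-z)\ge0 \text{ on }[-1,1].\tag{4}$$

One can take $q=2$ for the Logistic map, and $q=j$ for a continuous map with $j$ monotone pieces. For a map (1) with increasing $f$ and $j$ branches, one can take $q=2j-1$, counting the jumps.

A bound at finite length needs a quantitative meaning of chaos. Let $0<\Delta\le1$ and $d\le N$. Let $A$ be the set of multiples of $d$ in $\{1,\dots,N\}$, and let $\langle\cdot\rangle$ be the average over $t\in A$. An orbit segment of a map with crossing number at most $q$ is *$(q,\Delta,d)$-chaotic* if it has two properties.

**(C1) Spread.** For every $z$, both $\langle\mathbf 1\{|x_{t-1}-z|<\Delta\}\rangle$ and $\langle\mathbf 1\{|x_t-z|<\Delta\}\rangle$ are at most $1/(2q+2)$.

**(C2) Loss of memory.** For $s\in S$ and $1\le j\le q$, with $z_s=\langle x_{t+s}\rangle$,

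$$|\langle x_{t-1}^j(x_{t+s}-z_s)\rangle|\le\Delta^{q+1}/2^{q+3}.$$

The parameter $d$ allows attractors made of several bands. Proposition 2 shows that typical chaotic orbits have both properties.

### 3.2 Results

#### Regular orbits

Put $R_N=\min_{s\in S}\sum_{t=1}^N|x_{t+s}-x_t|$.

**Theorem 1.** *If the orbit has period at most $2N$, then $\mathbb P(\text{chaotic})\le\delta$ for every noise law. If the noise has a density of total variation $V$, then $\mathbb P(\text{chaotic})\le\delta e^{VR_N}$ for every orbit.*

*Proof.* Fix $s$. Let $\mathcal G$ be generated by the unordered pairs $\{y_t,y_{t+s}\}$ and all unpaired observations. It determines the order statistics, and hence the list of rules. Given $\mathcal G$, the signs $e_t=\operatorname{sign}(y_t-y_{t+s})$ are independent. The conditional mean $\beta_t$ of $e_t$ depends only on pair $t$.

Every score has the form $h_t=e_tg_t$, where $|g_t|\le1$ and $g_t$ is determined by $\mathcal G$ and $e_1,\dots,e_{t-1}$. For (3) at $t=1$, this holds because $y_0$ and $y_s$ are unpaired. Successive conditioning, followed by independence of the pairs, gives

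$$\mathbb E[E_s\mid\mathcal G]\le\prod_t(1+|\beta_t|),\qquad \mathbb E E_s\le\exp\sum_t\mathbb E|\beta_t|.$$

Now $\mathbb E|\beta_t|=\mathbb EH(y_t,y_{t+s})$, where $H=e_t\operatorname{sign}\beta_t$ is antisymmetric and bounded by one. This expectation vanishes if $y_{t+s}$ is replaced by an independent copy of $y_t$. It is therefore at most the $L^1$ distance between the laws of $y_t$ and $y_{t+s}$.

That distance is zero when $x_t=x_{t+s}$. It is at most $V|x_t-x_{t+s}|$ in the second case. Markov's inequality at the best lag finishes the proof. ∎

**Remark 2.** Adding independent Gaussian noise of standard deviation $\tau$ to any record gives $V\le0.8/\tau$. This handles transients in noise-free or quantized data.

#### Short heart records

Call a comparison *wrong* if (3) gives $h_t=-1$ at the true value $c=-\mathrm{DI}_{\min}$.

**Proposition 1.** *Suppose there are no ties in these comparisons, and at most $r\le N/2$ are wrong at each lag. Then*

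$$\min_sE_s\ \ge\ \frac{2^N}{2n(N+1)\binom Nr}\ \ge\ \frac{\exp\big(2(N/2-r)^2/N\big)}{2n(N+1)}.$$

*For a map (1) with strictly increasing $f$, any orbit segment with distinct values that avoids the jumps has $r=0$ when the noise values are small enough.*

*Proof.* Let $y^*$ be an observation minimizing $G_c$. On the record, $G_{y^*}=G_c-G_c(y^*)$, so one listed rule has the same scores as the true value $c$. If it makes $r'\le r$ mistakes, the Beta integral gives $W=2^N/\big((N+1)\binom N{r'}\big)$. Its weight in $E_s$ is $1/(2n)$. The second inequality is Hoeffding's binomial bound.

For the last claim, $x_t=f(\mathrm{DI}_{\min}+G_c(x_{t-1}))$, so all noise-free scores equal one. The finitely many strict inequalities involved persist under small perturbations. ∎

| Length $n$ | Pairs $N$ | Level $\delta$ | Wrong comparisons allowed per lag |
|---|---|---|---|
| 46 | 15 | 0.05 | 0 |
| 61 | 20 | 0.0025 | 0 |
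| 205 | 68 | 0.01 | 11 |
| 1,000 | 333 | $10^{-6}$ | 99 |

*Table 1: Cases in which Proposition 1 forces the output "chaotic", with $m=1$. The algorithm knows neither $f$ nor $\mathrm{DI}_{\min}$.*

#### Chaotic orbits under arbitrary noise

**Theorem 2.** *There is a constant $C=C(q,\Delta,d,m)$ with the following property. For every $(q,\Delta,d)$-chaotic segment and every noise law of scale $\sigma$,*

$$N\ge C(1+\sigma)^{2q+2}\log(n/\delta)\quad\Longrightarrow\quad\mathbb P(\text{regular})\le\delta .$$

The proof uses two lemmas. For a fixed orbit, define

$$\gamma_s=\sup\Big|\frac1N\sum_{t=1}^N\mathbb Eh_t\Big|,$$

where the supremum is over the rules (2) with arbitrary nonrandom real thresholds.

**Lemma 1.** *Suppose $\gamma_s>\gamma>0$ for all $s\in S$, and*

$$N\gamma^2\ge4(m+1)(m+2)\log(16n^{m+3}/\delta).$$

*Then $\mathbb P(\text{regular})\le\delta$.*

*Proof.* For each $s$, choose a nonrandom rule with $|\sum_t\mathbb Eh_t|\ge N\gamma$. Each score depends on $m+2$ observations, and changing one of them changes the score by at most one. Each observation enters at most $m+1$ scores. The squared bounded differences of $\sum_th_t$ therefore sum to at most $(m+1)(m+2)N$. McDiarmid's inequality gives

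$$\mathbb P\Big(\Big|\sum_th_t\Big|<\frac{N\gamma}2\Big)\le\exp\Big(-\frac{N\gamma^2}{2(m+1)(m+2)}\Big)\le\frac\delta N .$$

Outside these $N$ events, lower each threshold to the largest observation not exceeding it. Such an observation exists, since otherwise all scores would vanish. This gives a listed rule with the same scores.

Take $\theta$ of the same sign as $\sum_t h_t$, with $\gamma/8\le|\theta|\le3\gamma/8$. Since $\log(1+u)\ge u-u^2$ for $|u|\le1/2$,

$$\prod_t(1+\theta h_t)\ge e^{N(|\theta|\gamma/2-\theta^2)}\ge e^{3N\gamma^2/64}.$$

Hence $E_s\ge\gamma e^{3N\gamma^2/64}/(16n^{m+2})$. This is at least $1/\delta$, because $\gamma\ge1/n$ and $4(m+1)(m+2)\ge24$. ∎

The next lemma shows that rank rules detect slowly varying functions of the orbit under any noise. Let $\mathcal B_L$ be the Banach space of real integrable functions whose Fourier transform is supported in $[-1/L,1/L]$. Its elements are smooth, vanish at infinity and satisfy Bernstein's inequality $\|\varphi'\|_1\le\|\varphi\|_1/L$.

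**Lemma 2.** *Let $L\ge6\sigma$, $1\le k\le m$ and $\varphi_0,\dots,\varphi_k\in\mathcal B_L$. Then*

$$\Big|\frac1N\sum_{t\in A}\big(\varphi_0(x_t)-\varphi_0(x_{t+s})\big)\prod_{i=1}^k\varphi_i(x_{t-i})\Big|\le\gamma_s\prod_{i=0}^k\frac{6\|\varphi_i\|_1}{L}.$$

*Proof.* The operator $\Xi\varphi(x)=\mathbb E\varphi(x+\xi)$ maps $\mathcal B_L$ into itself. Separating the cases $|\xi|\le\sigma$ and $|\xi|>\sigma$ gives

$$\|\varphi-\Xi\varphi\|_1\le\Big(\frac\sigma L+\frac23\Big)\|\varphi\|_1\le\frac56\|\varphi\|_1 .$$

By the Neumann series, $\Xi$ has an inverse of norm at most 6. So $\psi_i=\Xi^{-1}\varphi_i$ satisfies

$$\mathbb E\psi_i(y_t)=\varphi_i(x_t),\qquad \|\psi_i'\|_1\le6\|\varphi_i\|_1/L .$$

By independence, the sum in the lemma is the expectation of the same sum with $\psi_i(y)$ in place of $\varphi_i(x)$. Substitute

$$\psi_i(y)=-\int\mathbf 1\{y\le a_i\}\,\psi_i'(a_i)\,da_i .$$

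Up to sign, the result is the integral of $N^{-1}\sum_t\mathbb Eh_t$ against $\prod_i\psi_i'(a_i)$, with the unused thresholds sent to $+\infty$. The bound follows. ∎

*Proof of Theorem 2.* Fix $s$, and take $Q$ from (4) at the level $z_s$. All products $Q(x_{t-1})(x_t-z_s)$ are nonnegative. By (C1), for at least half of the $t\in A$, all their linear factors have modulus at least $\Delta$. The coefficients of $Q$ have total modulus at most $2^q$, which allows us to apply (C2). Thus

$$\langle Q(x_{t-1})(x_t-z_s)\rangle\ge\frac{\Delta^{q+1}}2,\qquad|\langle Q(x_{t-1})(x_{t+s}-z_s)\rangle|\le\frac{\Delta^{q+1}}8.\tag{5}$$

Define

$$w(u)=\Big(\frac{\sin(u/(q+2))}{u/(q+2)}\Big)^{q+2},\qquad c_q=\int(1+|u|)^q|w(u)|\,du<\infty,$$

and let $L=\max\{6\sigma,\,2(2/\Delta)^{(q+1)/2}\}$. The functions

$$\varphi_0(x)=(x-z_s)w(x/L),\qquad\varphi_1(x)=Q(x)w(x/L)$$

lie in $\mathcal B_L$. They satisfy $\|\varphi_0\|_1/L\le c_qL$ and $\|\varphi_1\|_1/L\le c_qL^q$.

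For $x,x'\in[-1,1]$, the bound $\sin v/v\ge1-v^2/6$ gives $0\le1-w(x/L)w(x'/L)\le1/(9L^2)$. Inserting the two factors $w$ therefore changes each average in (5) by at most $2^{q+1}/(9L^2)\le\Delta^{q+1}/36$. Hence

$$\langle(\varphi_0(x_t)-\varphi_0(x_{t+s}))\,\varphi_1(x_{t-1})\rangle\ge\Delta^{q+1}/4 .$$

Since $|A|\ge N/(2d)$, Lemma 2 yields

$$\gamma_s\ge\frac{1}{288\,d\,c_q^2}\Big(\frac\Delta L\Big)^{q+1}\qquad\text{for all }s\in S.$$

Apply Lemma 1 with $\gamma$ equal to half of this bound. ∎

#### Typical chaotic orbits

The *tail* of an invariant measure $\nu$ is $\bigcap_MF^{-M}(\text{Borel sets})$, modulo null sets. It is finite when the system is exact up to a cyclic permutation of bands. This holds for the ergodic absolutely continuous invariant measures of piecewise $C^2$ expanding maps [19]. It also holds for those of almost every Logistic map without an attracting cycle [20, 21].

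**Proposition 2.** *Let $\nu$ be ergodic and nonatomic with finite tail. Let $d$ be a multiple of the number of atoms of the tail. For every $q$ and every sufficiently small $\Delta$, $\nu$-almost every orbit satisfies (C1) and (C2) for all large $N$.*

*Proof.* The map $F$ permutes the atoms cyclically. Sets invariant under $F^d$ belong to the tail, so $F^d$ is ergodic on each atom. Along $A$, the empirical laws of $x_{t-1}$ and $x_t$ therefore converge to nonatomic measures bounded by $d\cdot\nu$. The convergence is uniform over intervals, which gives (C1) for small $\Delta$.

For (C2), let $g(x)=x^j$. Let $g_M$ be its conditional expectation given $F^M$, and $g_\infty$ its conditional expectation given the tail. Then $g_M\to g_\infty$ in $L^1(\nu)$. In $\langle g(x_{t-1})(x_{t+s}-z_s)\rangle$, split

$$g=g_\infty+(g_M-g_\infty)+(g-g_M).$$

The first part is constant along $A$ and contributes zero. By the ergodic theorem, the second contributes at most $2d\|g_M-g_\infty\|_1+o(1)$, uniformly in $s$.

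For the third, put $v_t=(g-g_M)(x_{t-1})$. If $s\ge M$, both $v_t$ and $v_tx_{t+s}$ have mean zero given $x_{t-1+M}$. On each residue class modulo $M$, they are thus bounded reverse martingale differences. By Azuma's inequality, $|\langle v_t\rangle|+|\langle v_tx_{t+s}\rangle|$ exceeds a fixed $\varepsilon$ with probability exponentially small in $N$, uniformly in $s$.

A union bound over $s$ and the Borel–Cantelli lemma show that the third contribution tends to zero, uniformly in $s$. Finally, let $M\to\infty$. ∎

**Remark 3.** The length from which (C1) and (C2) hold depends on the orbit, but not on the noise.

#### Universality

We now drop the assumptions on crossings and mixing.

**Theorem 3.** *Take $\delta=n^{-2}$. Almost surely in the noise, for all large $N$, the output is:*

*(a) regular, if $R_N$ is bounded and the noise density has bounded variation;*

*(b) chaotic, for almost every realization of a stationary ergodic sequence $x_t=F(x_{t-m},\dots,x_{t-1})$ of positive entropy, with $F$ measurable;*

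*(c) chaotic, for Lebesgue-almost every initial point whose Lyapunov exponent exists and is positive, if $F$ is an interval map with finitely many branches, each extending to a $C^1$ function with nonzero derivative on its closed interval.*

*Parts (b) and (c) hold for every noise law.*

Part (a) includes all orbits attracted exponentially to an equilibrium or a cycle. For the other parts we need a counting lemma. Given a random sequence $\omega_1,\omega_2,\dots$ over a finite alphabet, let $e^{-\ell_k}$ be the probability of the observed word $\omega_1\dots\omega_k$.

**Lemma 3.** *Fix $\varepsilon>0$. To each word of length $j\ge0$ and each $k>j$, assign a list of at most $Ce^{\varepsilon k}$ continuations to length $k$. Almost surely, for all large $k$ and all $j<k$, we have $\ell_k-\ell_j\le2\varepsilon k$ whenever the observed continuation is listed.*

*Proof.* The listed continuations of conditional probability below $e^{-2\varepsilon k}$ have total conditional probability at most $Ce^{-\varepsilon k}$. Sum over $j<k$ and over $k$, and apply the Borel–Cantelli lemma. ∎

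*Proof of Theorem 3.* Part (a) follows from Theorem 1 and the Borel–Cantelli lemma. In the same way, Lemma 1 reduces (b) and (c) to showing that $\liminf_N\min_s\gamma_s>0$.

Suppose instead that $\gamma_s\to0$ along a sequence of pairs $(N,s)$ with $N\to\infty$. Pass to a subsequence on which the empirical law of

$$\big((x_{t-m},\dots,x_{t-1}),\ x_t,\ x_{t+s}\big),\qquad 1\le t\le N,$$

converges to the law of some $(U,X,Z)$. On $[-1,1]$, each monomial $x^j$ is a uniform limit of elements of $\mathcal B_L$. Indeed, use $x^jw(x/L')$ with $q\ge j$ and $L'\to\infty$. Lemma 2 with $d=1$ now shows that all moments of $(U,X)$ and $(U,Z)$ agree. Hence

$$(U,X)\text{ and }(U,Z)\text{ have the same law.}\tag{6}$$

*Part (b).* By the ergodic theorem, $(U,X)$ has the stationary law. So (6) gives $Z=F(U)=X$.

Choose a finite partition into intervals that has entropy rate $h>0$ and whose cut points are not atoms. Let $\omega_t$ be the interval containing $x_t$. Along our subsequence, the proportion of $t\le N$ with $\omega_{t+s}\ne\omega_t$ tends to zero.

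Fix $\varepsilon<h/6$. After $\omega_1\dots\omega_s$, list all words of length $N$ that differ from $\omega_1\dots\omega_N$ in at most $\eta N$ places. For small $\eta$, there are at most $e^{\varepsilon N}$ of them. Lemma 3 gives $\ell_{s+N}-\ell_s\le6\varepsilon N$. The Shannon–McMillan–Breiman theorem gives $\ell_{s+N}-\ell_s=hN+o(N)$, a contradiction.

*Part (c).* Preimages of null sets under $F$ are null, so we may take $x_1$ uniform on $[-1,1]$. Let $D$ be the finite set of one-sided limits of $F$ at the branch endpoints, and put $K=3+2|D|$.

Fix a rational $\varepsilon>0$. Subdivide the branches into $b$ intervals in total, on each of which $\log|F'|$ oscillates by at most $\varepsilon$. Use these intervals as the alphabet, and ignore the countably many orbits that hit their endpoints. Choose $M$ with $\log(2K)\le\varepsilon M/2$.

An *$M$-cylinder* is a nonempty interval of points sharing their first $M$ symbols. Let $\rho$ be the least length of an $M$-cylinder. An interval of length at most $\rho$ meets at most two of them.

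Let $J_k$ be the image under $F^k$ of the $k$-cylinder of $x_1$, with $J_0=[-1,1]$. Write $\Lambda_k=\sum_{t=1}^k\log|F'(x_t)|=\lambda k+o(k)$, where $\lambda>0$. By the mean value theorem,

$$\big|\ell_k-\Lambda_k-\log(2/|J_k|)\big|\le\varepsilon k.\tag{7}$$

In particular, $\ell_k\ge(\lambda-\varepsilon)k-o(k)$.

For an upper bound, let $j\le k$ be the last index with $|J_j|\ge\rho$. If $j<k$, list the continuations for which $J_{j+1},\dots,J_k$ are all shorter than $\rho$. There are at most $b$ choices for the first symbol, and at most two for each later block of $M$ symbols. So the list has at most $2be^{\varepsilon k}$ words. Lemma 3 and (7) give, also when $j=k$,

$$\ell_k\le\ell_j+2\varepsilon k\le\Lambda_j+\log(2/\rho)+3\varepsilon k\le(\lambda+3\varepsilon)k+o(k).$$

Since $s\le2N$, the two bounds imply

$$\ell_{s+N}-\ell_s\ge(\lambda-9\varepsilon)N-o(N).\tag{8}$$

Next, let $U'$ be the last coordinate of $U$. The pair $(U',X)$ lies in the closure of the graph of the branches. By (6), so does $(U',Z)$. Thus $Z=X$ or $Z\in D$.

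Call $t\le N$ *bad* if $x_{t+s}$ is at distance at least $\rho/2$ from $\{x_t\}\cup D$. Along our subsequence, only $o(N)$ indices are bad. For any other $t$, the $M$-cylinder of $x_t$ leaves at most $K$ choices for that of $x_{t+s}$.

Cut $\{1,\dots,N\}$ into blocks of length $M$ and a remainder. After $\omega_1\dots\omega_s$, list the continuations of length $N$ that are possible when at most $\eta N$ blocks start at a bad index. Choosing these blocks and then the symbols bounds the size of the list by

$$2^{N/M}K^{N/M}b^{M\eta N+M}\le b^Me^{\varepsilon N}$$

for small $\eta$. Lemma 3 gives $\ell_{s+N}-\ell_s\le6\varepsilon N$. With (8), this forces $\lambda\le15\varepsilon$ for every rational $\varepsilon>0$, a contradiction. ∎

**Corollary 1.** *Consider the Beeler–Reuter map with Gaussian noise of any positive strength, and take $\delta=n^{-2}$. Draw the BCL from any distribution and, independently, the initial APD from any density. As $n\to\infty$, the accuracy tends to 100% on exponentially attracted equilibria and periodic orbits, and on orbits with positive Lyapunov exponent.*

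*Proof.* The map preserves $[33,258]$ and has finitely many branches there. Its slope has modulus

$$9.8e^{-0.028u}-8.5e^{-0.068u}\ge1.3e^{-0.028B}>0\qquad(0\le u\le B).$$

Apply Theorem 3(a), Theorem 3(c) and dominated convergence, on each class of positive probability. ∎

### 3.3 Comparison with Other Techniques

The standard indicators do not have the guarantee of Theorem 1. An equilibrium with Gaussian noise has maximal Permutation Entropy. Its mean square displacement in the basic 0–1 test grows linearly, which that test reads as chaos.

We now compare with all classifiers at once. Let $T_q(\cos\theta)=\cos q\theta$ be the Chebyshev map, which has $q$ monotone pieces. Up to an affine change of variable, $T_2$ is the Logistic map with parameter 4.

**Theorem 4.** *Let $q\ge2$, $\sigma\ge1$ and $\delta\le1/16$. Let $P_1$ be the law of $n$ observations of $T_q$, started from its invariant arcsine law, with $\mathcal N(0,\sigma^2)$ noise. There is a law $P_0$ of an equilibrium with noise of scale $\sigma+1$ such that every classifier with*

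$$P_0(\text{chaotic})\le\delta,\qquad P_1(\text{chaotic})\ge1/2$$

*requires $n\ge\frac14\sigma^{2q+2}\log(1/\delta)$. For $q=2,3$, the noise under $P_0$ can be taken Gaussian.*

*Proof.* Let $\phi$ be the $\mathcal N(0,\sigma^2)$ density, and let $\mathrm{KL}$ denote the Kullback–Leibler divergence. Let $\pi$ be a law on $[-1,1]$, and let $\pi'$ be the arcsine law or $\mathcal N(0,1/2)$. Write $\pi_k$ and $\pi_k'$ for their moments.

Since $\pi'$ is centred with variance $1/2$, Jensen's inequality gives $\pi'*\phi\ge e^{-1/4}\phi$. Use the Hermite expansion

$$\phi(y-x)=\phi(y)\sum_k\frac{x^k\,\mathrm{He}_k(y/\sigma)}{k!\,\sigma^k},$$

orthogonality, and the bound $\mathrm{KL}\le\chi^2$. They give

$$\mathrm{KL}(\pi*\phi\,\|\,\pi'*\phi)\le e^{1/4}\sum_{k\ge1}\frac{(\pi_k-\pi_k')^2}{k!\,\sigma^{2k}}.\tag{9}$$

Let $p$ be the law of one observation under $P_1$, and set $P_0=p^{\otimes n}$. This is the equilibrium $0$ with noise law $p$, which has scale $\sigma+1$. Let $Y_t$ denote the observations after time $t$. The chain rule gives $\mathrm{KL}(P_1\|P_0)=\sum_tI(y_t;Y_t)$, where $I$ is mutual information. Applying (9) to the conditional law of $x_t$ gives

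$$I(y_t;Y_t)\le e^{1/4}\sum_{k\ge1}\frac{\operatorname{Var}\mathbb E[x_t^k\mid Y_t]}{k!\,\sigma^{2k}}.\tag{10}$$

For $1\le j<q$, the function $\cos j\theta$ is orthogonal to every $\cos iq\theta$. Hence $\mathbb E[T_j(x_t)\mid x_{t+1}]=0$. Expanding powers in Chebyshev polynomials shows that $\mathbb E[x_t^k\mid x_{t+1}]$ is constant for $k<q$, and that

$$\mathbb E[x_t^q\mid x_{t+1}]=2^{1-q}x_{t+1}+\text{constant}.$$

The variable $Y_t$ depends on $x_t$ only through $x_{t+1}$. So the terms $k<q$ in (10) vanish, and the variance in the term $k=q$ equals $4^{1-q}\operatorname{Var}\mathbb E[x_{t+1}\mid Y_t]$.

Given $x_{t+2}$, the variable $x_{t+1}$ is centred and bounded by one. Pinsker's inequality and the capacity bound for the Gaussian channel give

$$\operatorname{Var}\mathbb E[x_{t+1}\mid Y_t]\le\mathbb E\big(\mathbb E[x_{t+1}\mid y_{t+1},x_{t+2}]^2\big)\le2I(x_{t+1};y_{t+1}\mid x_{t+2})\le\sigma^{-2}.$$

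The variances with $k>q$ are at most one. Therefore

$$I(y_t;Y_t)\le e^{1/4}\Big(\frac18+e-\frac52\Big)\sigma^{-2q-2}\le\frac12\sigma^{-2q-2}.$$

For $q\le3$, we may instead take $P_0=\mathcal N(0,\sigma^2+\frac12)^{\otimes n}$. This adds $n\,\mathrm{KL}(p\,\|\,\mathcal N(0,\sigma^2+\frac12))$ to the divergence. The arcsine law and $\mathcal N(0,1/2)$ share their odd moments and their second moment. Their moments of order $2j$ are $(2j)!/(4^jj!^2)$ and $(2j)!/(4^jj!)$. By (9), the addition is at most

$$ne^{1/4}\sigma^{-8}\sum_{j\ge2}\binom{2j}j16^{-j}\le\frac{ne^{1/4}}{12}\sigma^{-8}.$$

In both cases, $\mathrm{KL}(P_1\|P_0)\le n\sigma^{-2q-2}$. The data processing inequality, applied to the classifier's output, gives

$$n\sigma^{-2q-2}\ge\tfrac12\log(1/\delta)-\log2\ge\tfrac14\log(1/\delta).\qquad∎$$

Call $N$ *sufficient* if some classifier errs with probability at most $\delta$ on every orbit of period at most $2N$ and every $(q,\Delta,d)$-chaotic segment, under every noise of scale $\sigma$. Let $N^*(\sigma,\delta)$ be the least value from which all $N$ are sufficient.

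**Corollary 2 (optimal record length).** *Fix $q\ge2$, $d$, $m$ and a sufficiently small $\Delta$. There are constants $c,C>0$ such that, for all large $\sigma$ and all $\delta\le1/\sigma$,*

$$c\,\sigma^{2q+2}\log(1/\delta)\le N^*(\sigma,\delta)\le C\,\sigma^{2q+2}\log(1/\delta).$$

*The algorithm of Section 2 attains the upper bound without knowing $q$, $\Delta$, $d$, $\sigma$, the map or the noise law.*

*Proof.* The upper bound follows from Theorems 1 and 2, since $\log\sigma\le\log(1/\delta)$.

For the lower bound, $T_q$ has trivial tail, being a factor of $\theta\mapsto q\theta \bmod 2\pi$. By Proposition 2, its orbit is $(q,\Delta,d)$-chaotic with probability at least $3/4$ once $N\ge N_0$, where $N_0$ does not depend on the noise. At $N=\max(N^*,N_0)$, some classifier therefore meets the hypotheses of Theorem 4 with $\sigma-1$ in place of $\sigma$. For large $\sigma$, the resulting bound exceeds $N_0$, so it applies to $N^*$. ∎

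**Remark 4.** For unimodal maps the optimal order is $\sigma^6\log(1/\delta)$. The lower bound uses only the Logistic map and Gaussian noise of unknown strength, which are the training model and the noise model of [1].

## 4 Conclusions

The success of a Logistic-trained network on heart data [1] suggested that one classifier could serve many systems. We have proved this for an explicit algorithm that needs no training, no fitted model and no knowledge of the noise. It controls false alarms at finite length and eventually detects chaos at every noise level. For each crossing number $q\ge2$, its record length is optimal up to a constant factor in the regime of Corollary 2.

The results have four limitations.

- We ran no experiments, so we make no claim about accuracy on the frog records.
- Corollary 1 concerns long records and almost every initial condition. It does not give the accuracy on chaotic records at the length 1,000 and initial APD of 240 ms used in [1].
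- The constant in Theorem 2 is large, and the exponent is a worst case over all maps with a given crossing number. Monotone restitution maps may admit a smaller one.
- The noise must be observational and independent. Coloured noise, dynamical noise, drift or a transient well above the noise level can also produce the output "chaotic".

Extending the guarantees to dynamical noise, and testing the algorithm on heart recordings, are natural next steps.
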